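# A short proof of the Calderón–Zygmund theorem on quantum Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Pérez, Junge and Parcet proved that an $L_2$-bounded operator on a quantum Euclidean space is completely bounded on $L_p$, $1<p<\infty$, if its kernel satisfies gradient estimates. We give a short proof based on Plancherel's theorem and one stopping-time argument. It quotes no interpolation theorem, $H_1$–BMO duality or martingale inequality, and it gives the optimal order $p^2/(p-1)$ for the norm. We also give a short proof of their second main theorem, on exotic and forbidden pseudodifferential operators.

## 1. Introduction

### Setting

Let $\Theta$ be a real antisymmetric $n\times n$ matrix, with lower triangular part $\Theta_\downarrow$. The quantum Euclidean space $\mathcal R=\mathcal R_\Theta$ is the von Neumann algebra generated by a strongly continuous family of unitaries satisfying
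$$\lambda(\xi)\lambda(\eta)=e^{2\pi i\,\xi\cdot\Theta_\downarrow\eta}\lambda(\xi+\eta).$$
Put $\lambda(f)=\int f(\xi)\lambda(\xi)\,d\xi$. The Schwartz class $\mathcal S=\lambda(\mathcal S(\mathbb R^n))\subset L_1\cap L_\infty$ is a weak-\* dense \*-subalgebra, and the trace is $\tau(\lambda(f))=f(0)$. Plancherel's theorem says that $\lambda:L_2(\mathbb R^n)\to L_2(\mathcal R)$ is unitary.

The translations $\sigma_x\lambda(\xi)=e^{2\pi ix\cdot\xi}\lambda(\xi)$ are trace-preserving automorphisms. Their generators are the derivations $\partial_1,\dots,\partial_n$.

Let $\mathcal N=\mathcal R\bar\otimes\mathcal R^{\rm op}$. The map $\xi\mapsto\lambda(\xi)\otimes\lambda(\xi)^*$ is a unitary representation of $\mathbb R^n$ in $\mathcal N$. Let $\pi$ be its Borel functional calculus, so that for Schwartz $g$
$$\pi(g)=\int\hat g(\xi)\,\lambda(\xi)\otimes\lambda(\xi)^*\,d\xi .$$
The distance to the diagonal is $d=\pi(|\cdot|)$. The kernel of $T:\mathcal S\to\mathcal S'$ is the distribution $k$ given by $\langle k,\omega\otimes\varphi\rangle=\tau(\omega\,T\varphi)$.

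Throughout, $\mathcal M=M_m\otimes\mathcal R$, its trace is again written $\tau$, and maps on $\mathcal R$ act entrywise. No constant depends on $m$. The completely bounded norm on $L_p(\mathcal R)$ is the supremum over $m$ of the norms on $L_p(\mathcal M)$ [P, Lemma 1.7].

For $f\in L_2(\mathcal M)$ and a cube $Q\subset\mathbb R^n$, put
$$f_Q=\frac1{|Q|}\int_Q\sigma_xf\,dx,\qquad \|f\|_c=\sup_Q\Big\|\frac1{|Q|}\int_Q|\sigma_xf-f_Q|^2\,dx\Big\|_\infty^{1/2},$$
and $\|f\|_{\rm BMO}=\max(\|f\|_c,\|f^*\|_c)$. Up to dimensional constants, this is the BMO norm of [GJP].

### The theorems

**Theorem A.** *Let $\alpha<\frac n2<\beta<\frac n2+1<\gamma$. Suppose that $\|T\|_{L_2\to L_2}\le A_1$, and that each of the $2n$ first derivatives $K$ of the kernel of $T$ satisfies*
$$\|d^{\kappa}K\,d^{\,n+1-\kappa}\|_{\mathcal N}\le A_2\qquad(\kappa=\alpha,\beta,\gamma).\tag{1}$$
*Then, with $C=C(n,\alpha,\beta,\gamma)$,*
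$$\|T\varphi\|_{\rm BMO}\le C(A_1+A_2)\|\varphi\|_\infty\qquad(\varphi\in\mathcal M\cap L_2(\mathcal M)),$$
*the same holds for $T^*$, and*
$$\|T:L_p(\mathcal R)\to L_p(\mathcal R)\|_{\rm cb}\le C\frac{p^2}{p-1}(A_1+A_2)\qquad(1<p<\infty).$$

Theorem A of [GJP] is the case $(\alpha,\beta,\gamma)=(0,\frac{n+1}2,n+1)$. The general exponents are those of their Theorem 2.18. They state (1) for the free gradient $\sum_js_j\otimes\partial_j$, with semicircular $s_j$. Applying the contractive functional ${\rm tr}(s_j\,\cdot)$ gives (1) for each component. The meaning of the unbounded products in (1) is spelled out in §2.

For a smooth symbol $a:\mathbb R^n\to\mathcal R$, let $\Psi_a\lambda(f)=\int a(\xi)f(\xi)\lambda(\xi)\,d\xi$. Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$$\partial^j_{\Theta,\xi}a=\lambda(\xi)^*\,\partial_{\xi_j}\big[\lambda(\xi)a(\xi)\lambda(\xi)^*\big]\,\lambda(\xi).$$
The symbol classes are defined by the following estimates, for all multi-indices:
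$$S^0_{\rho,\rho}:\ \|\partial^\nu\partial_\xi^\mu a\|_\infty\lesssim\langle\xi\rangle^{\rho|\nu|-\rho|\mu|},\qquad \Sigma^0_{1,1}:\ \|\partial^\nu\partial_{\Theta,\xi}^{\mu}\partial_\xi^{\mu'}a\|_\infty\lesssim\langle\xi\rangle^{|\nu|-|\mu|-|\mu'|}.$$

**Theorem B** ([GJP, Theorem B]). *Write $\Psi_a^*$ for the formal adjoint on $\mathcal S$.*

1. *If $a\in S^0_{\rho,\rho}$ with $0\le\rho<1$, then $\Psi_a$ is bounded on $L_2(\mathcal R)$.*
2. *The same holds if $\Psi_a^*=\Psi_{a'}$ with $a,a'\in S^0_{1,1}$.*
3. *If $\Psi_a^*=\Psi_{a'}$ with $a,a'\in\Sigma^0_{1,1}$, then $\Psi_a$ is completely bounded on $L_p(\mathcal R)$ for $1<p<\infty$.*

### Earlier proofs

I know two earlier routes to Theorem A.

The proof in [GJP] obtains the BMO estimate for algebraic kernels from a Poincaré inequality for the free gradient. It then extends each step to distributional kernels. To reach $L_p$, it builds an interpolation theory for ${\rm BMO}(\mathcal R)$. This uses Mei's operator-valued Hardy and BMO spaces [Me], semigroup $H_1$–BMO duality, operator-space complementation and Wolff's theorem.

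Junge, Mei, Parcet and Xia [JMPX, Theorem B1] weaken the kernel hypothesis to a Hörmander-type condition. They deduce the result from their theory of Markov metrics and from interpolation for semigroup BMO [JM].

For Theorem B, [GJP] uses a separate argument for each case:

- a Cordes-type trace-class factorization for $\rho=0$;
- dilations and Cotlar's lemma for $0<\rho<1$;
- paraproducts and Sobolev interpolation for $\rho=1$;
- two-sided kernel estimates for part 3.

Related later results use operator-valued symbols [GJM, XX] or Besov spaces [Mc].

### What is new

The theorems are due to [GJP]. The contribution here is their proof.

- The BMO estimate is proved once, for general kernels, using the mean value inequality and a bounded operator on Hilbert-space-valued functions (§3).
- All of the BMO interpolation theory is replaced by one elementary inequality, Lemma 4, which is proved in full. It gives the order $p^2/(p-1)$, which is sharp already for the Riesz transforms at $\Theta=0$.
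- One block estimate gives the $L_2$ results for all $0\le\rho\le1$, and part 3 needs no two-sided kernel estimate (§5).

Several ingredients are borrowed. The factorization in §2 and the isometry $W$ in §3 appear in module form in [GJP], and the near/far splitting is classical. Lemma 4 combines Cuculescu's projections [Cu], used as in the good-$\lambda$ method of Jiao, Osękowski and Wu [JOW], with transference in the spirit of Calderón [Ca]. Interpolation with noncommutative BMO goes back to Musat [Mu]. The frequency blocks in §5 follow an idea of Coifman and Meyer [CM].

Theorem 2.18 of [GJP] also states the endpoint estimate as a bound $H_1\to L_1$ and as a weak-\* extension to all of $L_\infty$. Those formulations rest on $H_1$–BMO duality, which is neither used nor reproved here.

### Conventions

We use basic facts on noncommutative $L_p$ spaces and the following density statement.

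**(D)** $M_m(\mathcal S)$ is dense in $L_1(\mathcal M)\cap L_2(\mathcal M)$. Each $\varphi\in\mathcal M\cap L_2(\mathcal M)$ is an $L_2$-limit of elements of $M_m(\mathcal S)$ of norm at most $\|\varphi\|_\infty$.

To see this, multiply on the right by $\lambda(f_\varepsilon)$, where $f_\varepsilon\ge0$ is a smooth approximate identity. Then approximate the left factor, in $L_2$ for the first claim and by Kaplansky's theorem for the second.

We write $T^\dagger\varphi=(T\varphi^*)^*$. We fix an even smooth function $0\le\psi\le1$, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$, and put $\psi_r=\psi(\cdot/r)$.

## 2. The kernel hypothesis

**Lemma 1.** *If $f,g\in L_2(\mathbb R^n)$ and $B\in\mathcal N$, then $\pi(f)B\pi(g)$ is the kernel of a map $\mathcal R\to\mathcal R$ of cb norm at most $\|f\|_2\|B\|\|g\|_2$.*

*Proof.* For $h\in\mathcal S$ put $V_gh=\pi(g)(h\otimes1)$. If $g$ is Schwartz, then
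$$V_gh=\int\hat g(\xi)\,\lambda(\xi)h\otimes\lambda(\xi)^*\,d\xi .$$
Plancherel in the second factor gives $\|V_gh\|_{L_2(\mathcal N)}=\|g\|_2\|h\|_2$. So the measure $E\mapsto\|\pi(1_E)(h\otimes1)\|_2^2$ is $\|h\|_2^2$ times Lebesgue measure. Hence $V_g:L_2(\mathcal R)\to L_2(\mathcal N)$ has norm $\|g\|_2$ for every $g\in L_2$.

Let $L_\varphi(a\otimes b)=a\otimes\varphi b$. This is a \*-representation of $\mathcal R$ on $L_2(\mathcal N)$, namely right multiplication by $1\otimes\varphi$ in $\mathcal N$. Pairing $\pi(f)B\pi(g)$ with $hh'^*\otimes\varphi$ gives
$$(\tau\otimes\tau)\big((h'^*\otimes1)\,\pi(f)B\pi(g)\,(h\otimes\varphi)\big)=\big(BL_\varphi V_gh\,\big|\,V_{\bar f}h'\big).$$
The map with this kernel is therefore $\varphi\mapsto V_{\bar f}^*BL_\varphi V_g$, which has the stated cb bound. Its values commute with right multiplications, so they lie in $\mathcal R$. ∎

Call a smooth function on $\mathbb R^n$ a *cutoff* if it is constant near $0$ and constant near $\infty$. Cutoffs act on distributions by $\langle\pi(u)K\pi(v),z\rangle=\langle K,\pi(v)z\pi(u)\rangle$.

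Hypothesis (1) says that $K=d^{-\kappa}B_\kappa d^{\,\kappa-n-1}$ off the diagonal, with $\|B_\kappa\|\le A_2$. Precisely, we use that
$$\pi(u)K\pi(v)=\pi\big(u|\cdot|^{-\kappa}\big)\,B_\kappa\,\pi\big(v|\cdot|^{\kappa-n-1}\big)\tag{2}$$
for all cutoffs $u,v$ such that both functions on the right are in $L_2$. One of $u,v$ must then vanish near $0$. In [GJP, §2.3.3], $K$ is taken to be an affiliated operator, and (2) is the factorization used there, with $B_\kappa=d^\kappa Kd^{\,n+1-\kappa}$.

If $S$ has kernel $K$ and $v\in C_c^\infty(\mathbb R^n)$, then $K\pi(v)$ is the kernel of
$$S^v\varphi=\int\hat v(\xi)\,S\big(\varphi\lambda(\xi)^*\big)\lambda(\xi)\,d\xi .$$

**Definition.** $T$ satisfies $(H_A)$ if $\|T\|_{L_2\to L_2}\le A$ and
$$\|(\partial_jT)^v\varphi\|_\infty\le\frac Ar\,\|\varphi\|_\infty$$
for all $j$, $m$, $r>0$ and $\varphi\in M_m(\mathcal S)$, and all $v\in C_c^\infty$ with $|v|\le1$ that vanish on $\{|y|<r\}$. Here $\partial_jT$ denotes the composition.

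**Lemma 2.** *Under the hypotheses of Theorem A, each of $T,T^\dagger,T^*,T^{*\dagger}$ satisfies $(H_A)$ with $A=C(A_1+A_2)$.*

*Proof.* The kernel of $\partial_jT$ is $K=(\partial_j\otimes{\rm id})k$. Write
$$K\pi(v)=\pi(\psi_r)K\pi(v)+\pi(1-\psi_r)K\pi(v).$$
Apply (2) with $\kappa=\alpha$ to the first term and with $\kappa=\beta$ to the second. By Lemma 1,
$$\begin{aligned}\|(\partial_jT)^v\|_{\rm cb}&\le A_2\big\|\psi_r|\cdot|^{-\alpha}\big\|_2\big\|v|\cdot|^{\alpha-n-1}\big\|_2+A_2\big\|(1-\psi_r)|\cdot|^{-\beta}\big\|_2\big\|v|\cdot|^{\beta-n-1}\big\|_2\\&\le CA_2\big(r^{\frac n2-\alpha}r^{\alpha-\frac n2-1}+r^{\frac n2-\beta}r^{\beta-\frac n2-1}\big)=2CA_2/r .\end{aligned}$$
The integrals converge because $\alpha<\frac n2<\beta<\frac n2+1$.

The other three operators have kernels $k^*$, ${\rm flip}(k)^*$ and ${\rm flip}(k)$. Both $*$ and flip are isometries of $\mathcal N$ that reverse products. They send $\pi(g)$ to $\pi(\bar g)$ and $\pi(g(-\,\cdot))$ respectively. So each of these kernels satisfies (2), with the exponents $(\alpha,\beta,\gamma)$ or $(n+1-\gamma,\,n+1-\beta,\,n+1-\alpha)$. The second triple obeys the same inequalities as the first. ∎

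## 3. The BMO estimate

**Proposition 3.** *If $T$ satisfies $(H_A)$, then $\|T\varphi\|_c\le C_nA\|\varphi\|_\infty$ for $\varphi\in\mathcal M\cap L_2(\mathcal M)$.*

*Proof.* Let $H=L_2(\mathcal M)$. For $U:Q\to H$ put
$${\rm osc}_QU=\inf_{z\in H}\Big(\frac1{|Q|}\int_Q\|U(x)-z\|_2^2\,dx\Big)^{1/2}.$$
The infimum is attained at the mean. We must therefore show that
$${\rm osc}_Q\big(\sigma_\cdot(T\varphi)h\big)\le C_nA\tag{3}$$
whenever $\|\varphi\|_\infty\le1$, $h\in\mathcal M\cap H$ and $\|h\|_2\le1$.

By (D) we may assume $\varphi\in M_m(\mathcal S)$. Translating $Q$ only applies an automorphism inside the norm that defines $\|\cdot\|_c$. So we may assume that $Q$ is centred at $0$. Let $r$ be half its diameter.

*Transference.* The formula
$$W(\lambda(f)\otimes h)(x)=\int e^{2\pi ix\cdot\xi}f(\xi)\lambda(\xi)h\,d\xi=\sigma_x(\lambda(f))h$$
defines a unitary $W:L_2(\mathcal R)\otimes H\to L_2(\mathbb R^n;H)$. Indeed, it is $\lambda^{-1}\otimes1$, followed by pointwise multiplication by $\lambda(\xi)$, followed by the inverse Fourier transform.

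So $\tilde T=W(T\otimes1)W^*$ has norm at most $A$. Expanding in matrix units gives
$$\tilde T\big(\sigma_\cdot(\phi)h'\big)=\sigma_\cdot(T\phi)h'\qquad(\phi\in L_2(\mathcal M),\ h'\in\mathcal M\cap H).$$
For $v\in C_c^\infty$, Fourier inversion gives
$$v(-x)\,\sigma_x(\varphi)=\int\hat v(\xi)\,\sigma_x\big(\varphi\lambda(\xi)^*\big)\lambda(\xi)\,d\xi .\tag{4}$$
After multiplication by $h$, this is a Bochner integral in $L_2(\mathbb R^n;H)$. Hence, for even $v$,
$$\tilde T\big(v\,\sigma_\cdot(\varphi)h\big)=F_v(\cdot)h,\qquad F_v(x):=\int\hat v(\xi)\,\sigma_x\big(T(\varphi\lambda(\xi)^*)\big)\lambda(\xi)\,d\xi .\tag{5}$$

*The near part.* Since $\|\sigma_x(\varphi)h\|_2\le1$ for all $x$, (5) gives
$${\rm osc}_Q(F_{\psi_r}h)\le|Q|^{-1/2}A\|\psi_r\|_2\le C_nA .$$

*The far part.* Let $v=\psi_s-\psi_r$ with $s>r$. Pair $F_v(x)$ with $\omega\in M_m(\mathcal S)$. We may differentiate in $x$ under the integral, because $\sigma_x$ can be moved onto $\lambda(\xi)\omega$ and $\|\partial_j(\lambda(\xi)\omega)\|_2\lesssim\langle\xi\rangle$. Using $\sigma_x(X)\lambda(\xi)=e^{-2\pi ix\cdot\xi}\sigma_x(X\lambda(\xi))$, we get
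$$\frac{\partial}{\partial x_j}\tau\big(\omega F_v(x)\big)=\tau\Big(\omega\,\sigma_x\big((\partial_jT)^{v(\cdot-x)}\varphi\big)\Big).$$
For $x\in Q$, the function $v(\cdot-x)$ vanishes on $\{|y|<r\}$. By $(H_A)$, the right side is at most $A\|\omega\|_1/r$ in modulus. The mean value inequality and (D) give $\|F_v(x)-F_v(0)\|_\infty\le\sqrt n\,A$ on $Q$. Thus ${\rm osc}_Q(F_vh)\le\sqrt n\,A$.

Adding the two parts gives ${\rm osc}_Q(F_{\psi_s}h)\le C_nA$. By (5), $F_{\psi_s}h\to\sigma_\cdot(T\varphi)h$ in $L_2(\mathbb R^n;H)$ as $s\to\infty$. This proves (3). ∎

## 4. From BMO to $L_p$

For a self-adjoint $X$ in a tracial $L_2$ space and $t>0$, put $D_t(X)=\|(X-t)_+\|_2$. Then
$$D_t(X)=\min\{\|X-Y\|_2:\ Y=Y^*\in L_2,\ Y\le t\}.\tag{6}$$
Indeed, $u=(X-t)_+$ lies in $L_1\cap L_2$, and $\|u\|_2^2=\tau(u(X-t))\le\tau(u(X-Y))\le\|u\|_2\|X-Y\|_2$. The minimum is attained at $Y=X-u$. In particular, $D_t$ is $1$-Lipschitz.

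**Lemma 4.** *Let $f=g+b$ with $g,b\in L_2(\mathcal M)$ self-adjoint and $\|b\|_c<\infty$. Put $c_n=\sqrt{3\cdot2^n}$. Then for $0<s<t$,*
$$D_t(f)\le\sqrt3\,\|g\|_2+\frac{c_n\|b\|_c}{t-s}\,D_s(f).$$

*Proof.* Fix a cube $Q$ centred at $0$. Work in $L_\infty(Q)\bar\otimes\mathcal M$ with the trace $\bar\tau=|Q|^{-1}\int_Q\tau$. For $X$ in its $L_2$ space, let $X_l$ be obtained by averaging $X$ over the dyadic subcubes of $Q$ of generation $l$. Put $F(x)=\sigma_xf-f_Q$, and define $G,B$ from $g,b$ in the same way. Then $F_0=0$.

Fix $N$. Define Cuculescu's projections by $q_0=1$ and
$$e_l=1_{(t,\infty)}(q_{l-1}F_lq_{l-1}),\qquad q_l=q_{l-1}-e_l\qquad(1\le l\le N).$$
Both $e_l$ and $q_l$ are constant on cubes of generation $l$. The $e_l$ are mutually orthogonal and have finite trace. By functional calculus,
$$q_lF_lq_l\le tq_l,\qquad e_lF_le_l\ge te_l,\qquad e_lF_lq_l=0 .\tag{7}$$

Let $e=\sum_le_l$. Then
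$$t\,\bar\tau(e)\le\sum_l\bar\tau(e_lF_l)=\bar\tau(eF_N)\le s\,\bar\tau(e)+\bar\tau(e)^{1/2}D_s(F_N),$$
so
$$\bar\tau(e)^{1/2}\le\frac{D_s(F_N)}{t-s}.\tag{8}$$

The block diagonal operator $Y=q_NF_Nq_N+\sum_le_lF_{l-1}e_l$ satisfies $Y\le t$, by (7) and because $e_l\le q_{l-1}$. Telescoping $q_{l-1}F_Nq_{l-1}-q_lF_Nq_l$ and using $e_lF_lq_l=0$ gives
$$F_N-Y=\sum_l\Big(e_l(F_N-F_{l-1})e_l+e_l(F_N-F_l)q_l+q_l(F_N-F_l)e_l\Big).$$
These $3N$ terms occupy different blocks, so they are orthogonal in $L_2$. Introduce the seminorm
$$[X]^2=\sum_{l=1}^N\|(X-X_{l-1})e_l\|_2^2=\sum_{l=1}^N\sum_{j\ge l}\|(X_j-X_{j-1})e_l\|_2^2 .$$
The second equality is orthogonality of martingale differences. It also shows that each of the three terms with index $l$ has norm at most $\|(F-F_{l-1})e_l\|_2$. By (6),
$$D_t(F_N)\le\|F_N-Y\|_2\le\sqrt3\,[F]\le\sqrt3\,\big([G]+[B]\big).$$

The second expression for the seminorm gives $[G]\le\|G\|_2\le\|g\|_2$, because $\sum_le_l\le1$.

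For $[B]$, let $I$ be a cube of generation $l$ with parent $J$. On $I$ we have $B-B_{l-1}=\sigma_xb-b_J$, and
$$\frac1{|I|}\int_I|\sigma_xb-b_J|^2\,dx\le\frac{2^n}{|J|}\int_J|\sigma_xb-b_J|^2\,dx\le2^n\|b\|_c^2 .$$
The first expression for the seminorm therefore gives $[B]^2\le2^n\|b\|_c^2\,\bar\tau(e)$.

With (8), this proves the claimed inequality with $F_N$ in place of $f$. Let $N\to\infty$ to get it for $F$. Finally, $D_t(\sigma_\cdot f)=D_t(f)$, so $|D_t(F)-D_t(f)|\le\|f_Q\|_2$, and likewise for $s$. By Plancherel and dominated convergence, $\|f_Q\|_2\to0$ as $Q\uparrow\mathbb R^n$. ∎

**Proposition 5.** *Let $T$ be a linear map with $\|T\varphi\|_2\le\|\varphi\|_2$ and $\|T\varphi\|_{\rm BMO}\le\|\varphi\|_\infty$ on $\mathcal M\cap L_2(\mathcal M)$. Then $\|T\varphi\|_p\le16c_np\,\|\varphi\|_p$ for $2<p<\infty$.*

*Proof.* The operators $(T+T^\dagger)/2$ and $(T-T^\dagger)/2i$ satisfy the same hypotheses and preserve self-adjointness. At the cost of a factor $4$, we may therefore assume that $T=T^\dagger$ and $\varphi=\varphi^*$.

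Put $f=T\varphi$, $\theta=1-1/p$ and $\varepsilon=1/(4c_np)$. Apply Lemma 4 with $s=\theta t$ and $b=T(\varphi1_{|\varphi|\le\varepsilon t})$. This gives
$$D_t(f)\le\sqrt3\,\|\varphi1_{|\varphi|>\varepsilon t}\|_2+\tfrac14D_{\theta t}(f).$$
Take norms in $L_2\big((0,R),(p-2)t^{p-3}dt\big)$. They are finite because $D_t(f)\le\|f\|_2$ and $p>2$. Since $\theta^{2-p}\le4$, the last term has at most half the norm of the left side. Absorb it, square, and let $R\to\infty$. By the spectral theorem,
$$\frac{2\,\|f_+\|_p^p}{p(p-1)}=\int_0^\infty D_t(f)^2\,(p-2)t^{p-3}\,dt\le12\,\varepsilon^{2-p}\|\varphi\|_p^p .$$
Adding the same estimate for $-\varphi$ gives $\|f\|_p^p\le12p^2\varepsilon^{2-p}\|\varphi\|_p^p\le\varepsilon^{-p}\|\varphi\|_p^p$. ∎

**Corollary 6.** *If $T,T^\dagger,T^*,T^{*\dagger}$ satisfy $(H_A)$, then the conclusions of Theorem A hold with $C_nA$ in place of $C(A_1+A_2)$.*

*Proof.* Proposition 3 for $T$ and $T^\dagger$ gives the BMO estimate. Proposition 5 then bounds $T$ on $L_p(\mathcal M)$ by $C_nAp$ for $p>2$, uniformly in $m$. The same applies to $T^*$, and duality gives the range $1<p<2$. ∎

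**Theorem A follows from Lemma 2 and Corollary 6.**

## 5. Proof of Theorem B

Suppose a smooth symbol $b$ is supported in a cube of side $O(\ell)$ and satisfies $\|\partial_\xi^\mu b\|_\infty\le M\ell^{-|\mu|}$ for $|\mu|\le n+2$. Fourier inversion and integration by parts give
$$\Psi_b\varphi=\int\hat b(y)\,\sigma_y(\varphi)\,dy,\qquad\|\hat b(y)\|_\infty\lesssim M\ell^n(1+\ell|y|)^{-n-2}.\tag{9}$$
In particular $\|\Psi_b\|_{L_2\to L_2}\lesssim M$. We also use the Leibniz rule
$$\partial_j\Psi_a=\Psi_{\partial_ja+2\pi i\xi_ja}.\tag{10}$$

### Parts 1 and 2

Let $a\in S^0_{\rho,\rho}$ with $0\le\rho\le1$. Tile $[-1,1)^n$ by unit cubes. For $l\ge0$, tile $[-2^{l+1},2^{l+1})^n\setminus[-2^l,2^l)^n$ by dyadic cubes of side $2^{\lfloor\rho l\rfloor}$.

A tile $I$ has side $\ell_I\ge1$, and $\ell_I\simeq\langle\xi\rangle^\rho$ on $\frac32I$. So for any two tiles,
$$\ell_I\lesssim\ell_J+{\rm dist}(I,J)^\rho\lesssim\ell_J+{\rm dist}(I,J).\tag{11}$$
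Let $P_I\lambda(f)=\lambda(1_If)$ and $w_{IJ}=1+{\rm dist}(I,J)/\ell_I$. We claim that for every $N$,
$$\|P_J\Psi_aP_I\|\le C_N\,w_{IJ}^{-N}.\tag{12}$$

Let $z$ be the centre of $I$. Let $\chi$ be a rescaled fixed bump, equal to $1$ on $I$ and supported in $\frac32I$. Then $\Psi_aP_I=\Psi_{a\chi}P_I$. By (10),
$$\ell_I^{-N}(\partial_j-2\pi iz_j)^N\Psi_{a\chi}=\Psi_b,\qquad b=\ell_I^{-N}\big(\partial_j+2\pi i(\xi_j-z_j)\big)^N(a\chi).$$
For each $N\ge0$, (9) applies to $b$ with $\ell=\ell_I$ and $M\le C_N$. On the Fourier side, $\partial_j-2\pi iz_j$ is multiplication by $2\pi i(\xi_j-z_j)$, and $|\xi-z|\ge{\rm dist}(I,J)$ on $J$. Plancherel now gives (12).

Next, (12) also holds with $w_{JI}$ in place of $w_{IJ}$.

- In part 2, apply (12) to $a'$ and take adjoints.
- In part 1, (11) gives $\ell_I\lesssim\ell_J+(w_{IJ}\ell_I)^\rho$. Since $\rho<1$ and $\ell_J\ge1$, this implies $\ell_I/\ell_J\lesssim w_{IJ}^{\rho/(1-\rho)}$. Hence $w_{JI}\lesssim w_{IJ}^{1/(1-\rho)}$, and $N$ in (12) is arbitrary.

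In both cases, $\|P_J\Psi_aP_I\|\lesssim\max(w_{IJ},w_{JI})^{-2n-1}$.

Fix $I$, and suppose $\max(w_{IJ},w_{JI})\le R$. By (11), $J$ lies in a ball of radius $CR\ell_I$ about the centre of $I$, and $\ell_J\ge\ell_I/(CR)$. There are $O(R^{2n})$ such tiles $J$. So the matrix of block norms has uniformly bounded row and column sums. Schur's test shows that $\Psi_a$ is bounded on $L_2$. ∎

### Part 3

By part 2, $\Psi_a$ is bounded on $L_2$. We check the hypothesis of Corollary 6.

*All four operators have symbols in $S^0_{1,1}$.* Conjugation by $\lambda(\xi)$ equals $\sigma_{\Theta^t\xi}$, so $\partial^j_{\Theta,\xi}=\partial_{\xi_j}+\sum_l\Theta_{jl}\partial_l$. Since $\lambda(\xi)^*$ is a scalar multiple of $\lambda(-\xi)$, we have $\Psi_a^\dagger=\Psi_{a^\dagger}$ with
$$a^\dagger(\xi)=\lambda(\xi)a(-\xi)^*\lambda(\xi)^*=\sigma_{\Theta^t\xi}\big(a(-\xi)\big)^* .$$
Differentiating gives
$$\partial_ja^\dagger=(\partial_ja)^\dagger,\qquad\partial_{\xi_j}a^\dagger=\big((\partial^j_{\Theta,\xi}-2\partial_{\xi_j})a\big)^\dagger .$$
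Thus $a\in\Sigma^0_{1,1}$ implies $a,a^\dagger\in S^0_{1,1}$. The same applies to $a'$.

*An $L_2$-bounded $\Psi_a$ with $a\in S^0_{1,1}$ satisfies $(H_A)$ for some $A$.* By (10), $\partial_j\Psi_a=\Psi_b$ with $\|\partial_\xi^\mu b\|_\infty\lesssim\langle\xi\rangle^{1-|\mu|}$. Use a smooth dyadic partition of unity to write $b=\sum_{l\ge0}b_l$, with $b_l$ supported where $\langle\xi\rangle\simeq2^l$. By (9) with $M\simeq\ell=2^l$,
$$\sum_l\|\hat b_l(y)\|_\infty\lesssim\sum_l2^{l(n+1)}(1+2^l|y|)^{-n-2}\lesssim|y|^{-n-1}.$$

For $\varphi\in M_m(\mathcal S)$, the definition of $\Psi_{b_l}$ gives $\sum_l\|\Psi_{b_l}(\varphi\lambda(\xi)^*)\|_\infty\le C_\varphi\langle\xi\rangle$. So we may sum under the integral that defines $(\Psi_b)^v$. By (9) and (4),
$$(\partial_j\Psi_a)^v\varphi=\sum_l\int v(-y)\,\hat b_l(y)\,\sigma_y(\varphi)\,dy .$$
If $|v|\le1$ and $v$ vanishes on $\{|y|<r\}$, the norm of this sum is at most
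$$C\|\varphi\|_\infty\int_{|y|\ge r}|y|^{-n-1}\,dy\le\frac{C'}r\,\|\varphi\|_\infty .$$
This is $(H_A)$, and Corollary 6 completes the proof. ∎
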